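\documentclass[11pt]{amsart}
\usepackage{amssymb,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[The optimal structural condition for fractional systems]{The optimal structural condition for interior regularity of fractional systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded weak solutions of elliptic systems of order $2s$ with symmetric measurable kernels and a right hand side that grows quadratically in the nonlocal gradient. Caffarelli and D\'avila obtained interior H\"older estimates under the classical structural condition $aM+a^*<2$. We prove that for $a^*<1$ the estimates persist on the line $aM+a^*=2$ and in a region beyond it, whose width depends on the ellipticity and does not degenerate as $s\to1$. We also show that, when $n>2s$, every point beyond the line admits a discontinuous solution for some kernel. Together these results determine exactly the parameters for which regularity holds for all kernels.
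\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuity of bounded weak solutions $u:\R^n\to\R^m$ of
\begin{equation}\label{system}
-Lu=f(x,u,\cB(u))\quad\text{in }\Omega\subset\R^n,
\end{equation}
where
\[
Lu(x)=\text{P.V.}\int_{\R^n}(u(y)-u(x))K(x,y)\,dy,\qquad
\cB(u)(x)=\frac12\int_{\R^n}|u(x)-u(y)|^2K(x,y)\,dy,
\]
and $K$ is symmetric and comparable to the kernel of $(-\Delta)^s$. The quantity $\cB(u)$ takes the place of $|\nabla u|^2$, and the model case is the system $(-\Delta)^su=u\,\cB(u)$ for fractional harmonic maps into spheres. We assume that
\[
|f|\le a\cB(u)+b,\qquad u\cdot f\le a^*\cB(u)+b^*,\qquad |u|\le M,
\]
and ask for which pairs $(aM,a^*)$ all solutions are continuous. The first and third inequalities imply the second with $a^*=aM$, so only the range $a^*\le aM$ matters.

For second order diagonal systems, H\"older continuity under the condition $aM+a^*<2$ was proved by M. Wiegner \cite{W1} and by S. Hildebrandt and K.-O. Widman \cite{HW}. L. Caffarelli \cite{C} gave a geometric proof, in which the weak Harnack inequality confines the image of $u$ to smaller and smaller balls. The map $x/|x|$ is a singular solution at the point $(aM,a^*)=(1,1)$. In the plane $a^*<1$ is enough by itself \cite{W2}. In higher dimensions it is not, by examples of M. Meier \cite{M1}, P.-A. Ivert \cite{I} and M. Struwe \cite{S}.

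L. Caffarelli and G. D\'avila \cite{CD} carried the method of \cite{C} over to \eqref{system}. For translation invariant kernels they obtained H\"older estimates, stable as $s\to1$, under the same condition $aM+a^*<2$, and they gave a one dimensional singular example at $(1,1)$. As far as we know their condition has not been relaxed since. Later results on fractional harmonic maps, such as \cite{MPS,KNS}, use the structure of the sphere, and for $n>2s$ also stationarity, minimality or small energy.

An example at $(1,1)$ says nothing about the part of the plane where $a^*<1$. We settle that part. First, regularity holds whenever
\[
a^*<1\qquad\text{and}\qquad aM+a^*\le 2+c_0\,\frac{1-a^*}{2-a^*},
\]
where $c_0>0$ depends only on the dimension, the ellipticity constants and a lower bound for $s$. Thus for any given kernel, the fractional Laplacian included, the condition of \cite{CD} is sharp only at $(1,1)$. If $n\le2s$, no restriction on $M$ is needed. Second, when $n>2s$ the scalar equation $-Lw=\cB(w)$ has, for a suitable kernel, a discontinuous solution with oscillation as close to $2$ as we like. This has no second order analogue, since there $e^w$ solves a linear equation. It follows that, for $n>2s$, $m\ge2$ and $a^*\le aM$,
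\begin{quote}
\emph{all solutions are continuous, for all kernels, if and only if $aM+a^*\le2$ and $(aM,a^*)\ne(1,1)$.}
\end{quote}
The examples use kernels that are not translation invariant. We do not determine the exact threshold for one prescribed kernel, or within the translation invariant class.

We borrow the sliding of balls in the target from \cite{W1,HW,C,CD}. The use of blow-up and Liouville properties for diagonal systems is also classical \cite{M2,BBF}, as is the passage from an entire solution to a counterexample \cite{I}. The new step in the regularity proof is the following. Let $a=1$. Sliding confines a blow-up to a ball of radius $M+a^*-1$, and finishes the proof if this radius is less than $1$. At radius $1$ the only obstruction is a solution that jumps directly between two antipodal points of the ball. Since the kernel is symmetric, such a jump carries energy at both of its ends, and at one of them the one-sided condition has room to spare. This makes the ball shrink by a definite factor.

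Section \ref{sec:def} contains the definitions and the statements. In Section \ref{sec:scalar} we collect the scalar inequalities that we need, and in Section \ref{sec:proof} we prove the regularity results. The singular solutions are constructed in Section \ref{sec:ex}.

\section{Definitions and statement of the main results}\label{sec:def}

For $s\in(0,1)$ and $0<\lambda\le\Lambda$, let $\cK_s(\lambda,\Lambda)$ be the class of measurable kernels with
\[
K(x,y)=K(y,x),\qquad \frac{(1-s)\lambda}{|x-y|^{n+2s}}\le K(x,y)\le\frac{(1-s)\Lambda}{|x-y|^{n+2s}}.
\]
The associated form is
\[
\cE(u,\varphi)=\frac12\iint(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))K(x,y)\,dx\,dy.
\]
We write $L_K$ and $\cB_K$ when the kernel has to be displayed. In the regularity theorem we also allow $s=1$. Then $L=\operatorname{div}(A\nabla\,\cdot\,)$ with $A$ measurable and symmetric, $\lambda I\le A\le\Lambda I$, and $\cB(u)=\sum_iA\nabla u_i\cdot\nabla u_i$, with the usual form $\cE$.

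We fix $s_0\in(0,1)$ and take $s\in[s_0,1]$. A constant is \emph{universal} if it depends only on $n,s_0,\lambda,\Lambda$. Suprema, infima and oscillations are essential ones. The form of the right hand side plays no role, so we regard $f$ as a function of $x$.

\begin{definition}
Let $\Omega\subset\R^n$ be open and $f\in L^1_\loc(\Omega;\R^m)$. A map $u\in H^s_\loc(\Omega;\R^m)\cap L^\infty(\R^n;\R^m)$ is a weak solution of $-Lu=f$ in $\Omega$ if $\cE(u,\varphi)=\int f\cdot\varphi$ for all $\varphi\in C_c^\infty(\Omega;\R^m)$.
\end{definition}

By mollification, any bounded $\varphi\in H^s$ with compact support in $\Omega$ is an admissible test function. Scalar inequalities are understood in the same weak sense. Our hypotheses are that, almost everywhere in $\Omega$,
\begin{itemize}
\item[(H1)] $|f|\le a\cB(u)+b$,
\item[(H2)] $u\cdot f\le a^*\cB(u)+b^*$,
\item[(H3)] $|u|\le M$,
\end{itemize}
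with constants $a,M>0$, $b,b^*\ge0$ and $a^*\in\R$.

\begin{theorem}\label{main}
There are universal constants $c_0>0$ and $\alpha\in(0,1)$ with the following property. Let $u$ be a weak solution satisfying (H1)--(H3) with $a^*<1$. Assume that either
\begin{equation}\label{cond}
aM+a^*\le2+c_0\,\frac{1-a^*}{2-a^*}
\end{equation}
or $n\le2s$. Then $u\in C^\alpha_\loc(\Omega)$. For $\Omega'\Subset\Omega$, the norm $\|u\|_{C^\alpha(\Omega')}$ is bounded in terms of $n,m,s_0,\lambda,\Lambda$, the constants in (H1)--(H3), $\|u\|_{L^\infty(\R^n)}$ and $\operatorname{dist}(\Omega',\partial\Omega)$.
\end{theorem}

If $aM+a^*<2$, then $\min\{a^*,aM\}<1$. Replacing $a^*$ by this minimum, we see that Theorem \ref{main} covers the whole range of \cite{CD}. We treat only weak solutions and assume no smoothness. In particular the theorem contains the a priori estimate for smooth solutions, to which \cite{CD} reduces both its weak and its viscosity statements. The case $s=1$, $n=2$ is the theorem of \cite{W2}.

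For the kernels of \cite{CD} the exponent improves to that of linear equations with bounded right hand side.

\begin{corollary}\label{optimal}
In Theorem \ref{main}, suppose that $s<1$ and that $K(x,y)$ depends only on $x-y$. Then $u\in C^{2s}_\loc(\Omega)$ if $s\ne1/2$, and $u\in C^\gamma_\loc(\Omega)$ for all $\gamma<1$ if $s=1/2$.
\end{corollary}

The next result shows that $c_0$ cannot be independent of the ellipticity.

\begin{theorem}\label{counter}
Let $s\in(0,1)$, $n>2s$ and $\eps>0$. There are constants $0<\lambda\le\Lambda$, a kernel $K\in\cK_s(\lambda,\Lambda)$ and a scalar weak solution of
\[
-L_Kw=\cB_K(w)\quad\text{in }B_1,\qquad 0\le w\le2+\eps\quad\text{in }\R^n,
\]
such that $\osc_{B_r}w>2$ for every $r>0$.
\end{theorem}

\begin{corollary}\label{iff}
Let $s\in(0,1)$, $n>2s$, $m\ge2$, $a,M>0$ and $a^*\le aM$. The following are equivalent.
\begin{itemize}
\item[(i)] For every kernel in $\bigcup_{\lambda,\Lambda}\cK_s(\lambda,\Lambda)$, every weak solution satisfying (H1)--(H3) is continuous in $\Omega$.
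\item[(ii)] $aM+a^*\le2$ and $(aM,a^*)\ne(1,1)$.
\end{itemize}
When (ii) fails there is a discontinuous solution with $b=b^*=0$.
\end{corollary}

\section{Scalar inequalities}\label{sec:scalar}

If $u$ is a solution, then $u(x_0+rx)$ solves a system of the same type, with the same $\lambda,\Lambda,a,a^*,M$ and with $b,b^*$ multiplied by $r^{2s}$.

For $\xi\in\R^m$ we have, in the weak sense,
\begin{equation}\label{square}
-L\big(\tfrac12|u-\xi|^2\big)=(u-\xi)\cdot f-\cB(u).
\end{equation}
To see this, put $v=u-\xi$, test the system with $v\varphi$, and use
\[
v(x)\varphi(x)-v(y)\varphi(y)=\frac{v(x)+v(y)}2(\varphi(x)-\varphi(y))+(v(x)-v(y))\frac{\varphi(x)+\varphi(y)}2 .
\]

Next let $\psi:\R^m\to\R$ be $1$-Lipschitz and vanish outside an open set $V\subset\R^m$. Then for $B_r\Subset\Omega$
\begin{equation}\label{poincare}
\fint_{B_r}\Big|\psi(u)-\fint_{B_r}\psi(u)\Big|^2\le Cr^{2s}\fint_{B_r}\one_V(u)\,\cB(u),
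\end{equation}
with $C$ universal. Indeed, the fractional Poincar\'e inequality with constant uniform in $s$ \cite{BBM} bounds the left side by $Cr^{2s-n}\iint_{B_r\times B_r}|\psi(u(x))-\psi(u(y))|^2K$. Moreover
\[
|\psi(u(x))-\psi(u(y))|^2\le|u(x)-u(y)|^2\big(\one_V(u(x))+\one_V(u(y))\big),
\]
and the two terms have the same integral because $K$ is symmetric. For $s=1$, \eqref{square} and \eqref{poincare} follow from the chain rule.

Our main tool is the weak Harnack inequality. If $h$ is bounded, $h\ge0$ in $\R^n$ and $-Lh\ge-\beta$ in $B_4$ for a constant $\beta\ge0$, then
\begin{equation}\label{WH}
\fint_{B_1}h\le C\Big(\inf_{B_1}h+\beta\Big)
\end{equation}
with $C$ universal. For $s<1$ this is the time independent case of \cite[Theorem 1.1]{FK}, and for $s=1$ see \cite[Theorem 8.18]{GT}. We need a version that also controls a nonnegative source.

\begin{lemma}\label{harnack}
Let $h\in H^s(B_{8r})\cap L^\infty(\R^n)$ be nonnegative in $B_{8r}$. Suppose that $-Lh\ge g-\beta$ in $B_{4r}$, where $0\le g\in L^1(B_{4r})$ and $\beta\ge0$ is constant. Then, with a universal $C_1\ge1$,
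\[
\fint_{B_r}h+r^{2s}\fint_{B_r}g\le C_1\Big(\inf_{B_r}h+r^{2s}\beta+r^{2s}\int_{\R^n}\frac{h_-(y)}{|y|^{n+2s}}\,dy\Big).
\]
\end{lemma}

\begin{proof}
Take $r=1$. Replacing $h$ by $h_+$ increases $\beta$ by at most $C\int h_-|y|^{-n-2s}$, so we may assume $h\ge0$ in $\R^n$. The first term is then bounded by \eqref{WH}.

Let $\zeta$ solve $-L\zeta=\one_{B_1}$ in $B_4$, with $\zeta=0$ outside $B_4$. It is bounded and nonnegative. From $\|\zeta\|_{L^2}^2\le C\cE(\zeta,\zeta)=C\int_{B_1}\zeta$ we get $\int\zeta\le C$. For a fixed $\eta\in C_c^\infty(B_1)$ with integral one,
\[
1=\cE(\zeta,\eta)^2\le\cE(\eta,\eta)\cE(\zeta,\zeta)\le C\int_{B_1}\zeta .
\]
Hence $\zeta\ge c$ in $B_1$ by \eqref{WH}.

Put $g_k=\min\{g,k\}\one_{B_1}$, and let $v$ solve $-Lv=g_k-\beta$ in $B_4$, with $v=0$ outside. By comparison $v\le h$, so
\[
\int_{B_1}h\ge\int_{B_1}v=\cE(v,\zeta)=\int(g_k-\beta)\zeta\ge c\int_{B_1}g_k-C\beta .
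\]
Let $k\to\infty$ and apply \eqref{WH} once more.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Replacing $u$ by $au$, we assume throughout this section that $a=1$. Set
\[
\sigma=1-a^*>0,\qquad\kappa=\frac{\sigma}{1+\sigma},
\]
so that \eqref{cond} reads $M\le1+\sigma+c_0\kappa$. We first show that blow-ups converge locally uniformly to constants. This gives a modulus of continuity, which we then improve to a H\"older modulus.

\begin{definition}
Let $u_j$ be weak solutions in balls $B_{R_j}$, $R_j\to\infty$, for operators of orders $2s_j\in[2s_0,2]$ with the same $\lambda,\Lambda$. Suppose they are bounded in $L^\infty(\R^n)$ and satisfy (H1)--(H3) with $a=1$, with fixed $a^*$ and $M$, and with $b=b^*=b_j\to0$. We call the sequence \emph{flat with center $p\in\R^m$} if
\[
\cB(u_j)\to0\quad\text{and}\quad u_j\to p\qquad\text{in }L^1_\loc(\R^n).
\]
A point $z\in\R^m$ is \emph{attained} if $u_j(x_j)\to z$ along a subsequence, where $(x_j)$ is bounded and $x_j$ is a Lebesgue point of $u_j$. The \emph{limit range} $S$ is the closure of the set of attained points.
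\end{definition}

We omit the index $j$ from $L$, $\cB$, $f$ and $s$. The set $S$ is compact and contains $p$, and for every continuous $\phi$
\begin{equation}\label{range}
\max_S\phi=\lim_{R\to\infty}\limsup_{j\to\infty}\ \sup_{B_R}\phi(u_j).
\end{equation}
By \eqref{poincare} with $V=\R^m$, if all the requirements hold except possibly $u_j\to p$, then a subsequence is flat.

\begin{lemma}\label{slide}
Let $(u_j)$ be flat with center $p$ and limit range $S$.
\begin{itemize}
\item[(i)] If $|\xi|\le\sigma$, or if $\max_{z\in S}|z-\xi|<1$, then $|z-\xi|\le|p-\xi|$ for all $z\in S$.
\item[(ii)] $|p|^2-|z|^2\ge2\sigma|z-p|$ for all $z\in S$.
\item[(iii)] If $S$ lies in an open ball of radius $1$, then $S=\{p\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\phi(z)=\frac12|z-\xi|^2$ and $\mu=\max_S\phi$, and fix $R,\eta>0$. For large $j$ we have
\[
(u_j-\xi)\cdot f\le\cB(u_j)+(1+|\xi|)b_j\quad\text{in }B_R.
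\]
In the first case this follows from (H1), (H2) and $a^*+|\xi|\le1$. In the second it follows from (H1), since $|u_j-\xi|\le1$ in $B_R$ by \eqref{range}. So for large $j$ the function $h=\mu+\eta-\phi(u_j)$ is nonnegative in $B_R$ and, by \eqref{square}, satisfies $-Lh\ge-(1+|\xi|)b_j$ there. Apply Lemma \ref{harnack} with $r<R/8$ and let $j\to\infty$:
\[
\mu+\eta-\phi(p)\le C_1\Big(\mu+\eta-\limsup_j\sup_{B_r}\phi(u_j)\Big)+C'(r/R)^{2s_0},
\]
where $C'$ does not depend on $r$ or $R$. Letting $R\to\infty$, then $r\to\infty$, and then $\eta\to0$, we obtain $\mu\le\phi(p)$.

(ii) By (i), $|p|^2-|z|^2\ge2\xi\cdot(p-z)$ whenever $|\xi|\le\sigma$. Maximize over $\xi$.

(iii) Let $\xi$ be the center of the ball and $\xi_t=\xi+t(p-\xi)$. Consider the set of $t\in[0,1]$ for which $\max_S|z-\xi_t|\le|p-\xi_t|$. It is closed, and it contains $0$ by (i). It is also relatively open, by (i) and because $|p-\xi_t|<1$. Hence it contains $t=1$.
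\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{key}
There is a universal $c_0>0$ such that, if $M\le1+\sigma+c_0\kappa$, every flat sequence has $S=\{p\}$.
\end{proposition}

\begin{proof}
We take $c_0\le1/4$. The constants $c,C,\gamma$ below are universal and do not depend on $c_0$.

If $|p|\le\sigma$, use Lemma \ref{slide}(i) with $\xi=p$. Otherwise put
\[
e=p/|p|,\qquad\xi=\sigma e,\qquad\ell=|p|-\sigma .
\]
By Lemma \ref{slide}(i), $S\subset\overline{B_\ell(\xi)}$. In view of part (iii) we may assume $1\le\ell\le1+c_0\kappa$. Define
\[
Y(z)=|z-p|,\qquad H(z)=\tfrac12\big(\ell^2-|z-\xi|^2\big).
\]
On $S$ we have $H\ge0$ and $Y\le2\ell\le3$. Expanding the square in two ways gives
\begin{equation}\label{twoways}
H=\ell\,e\cdot(p-z)-\tfrac12Y^2=\tfrac12\big(|p|^2-|z|^2\big)-\sigma\,e\cdot(p-z).
\end{equation}

\emph{Step 1: $H$ is positive at intermediate values.} By \eqref{twoways} and Lemma \ref{slide}(ii), on $S$ we have $H\ge\sigma Y-\frac\sigma\ell(H+\frac12Y^2)$. That is, $(\ell+\sigma)H\ge\frac\sigma2Y(2\ell-Y)$. Since $1\le\ell\le2$,
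\begin{equation}\label{mid}
H\ge\frac\kappa4\,Y(2-Y)\quad\text{on }S.
\end{equation}

\emph{Step 2: $H(u_j)$ is a strict supersolution away from the antipode of $p$.} Write
\[
u_j-\xi=(1-\kappa)u_j+\kappa\big(u_j-(1+\sigma)e\big).
\]
We apply (H2) to the first term and (H1) to the second. Since $(1-\kappa)a^*=1-2\kappa$,
\[
\cB(u_j)-(u_j-\xi)\cdot f\ge\kappa\big(2-|u_j-(1+\sigma)e|\big)\cB(u_j)-C'b_j,
\]
where $C'$ depends on $M$ and $\sigma$. Now $|p-(1+\sigma)e|=\ell-1\le1/4$, so the factor in parentheses is at least $1/4$ where $Y(u_j)<3/2$. Elsewhere the left side is at least $-C'b_j$, because $|\xi|=\sigma$. By \eqref{square},
\begin{equation}\label{strict}
-LH(u_j)\ge g_j-C'b_j,\qquad g_j=\frac\kappa4\,\one_{\{Y(u_j)<3/2\}}\,\cB(u_j).
\end{equation}

\emph{Step 3: $H(z)\ge c\kappa$ if $z\in S$ and $Y(z)>3/2$.} By density we may assume that $z$ is attained, say $u_j(x_j)\to z$. Let
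\[
\psi=\min\{1,(3/2-Y)_+\}.
\]
The average of $\psi(u_j)$ over $B_r(x_j)$ is continuous in $r$. For large $j$ it tends to $0$ as $r\to0$, and at $r=1$ it is close to $\psi(p)=1$. Hence it equals $1/2$ on some ball $B^j=B_{r_j}(x_j)$ with $r_j<1$.

The function $\psi(1-\psi)$ is at most $1/4$ and vanishes unless $1/2<Y<3/2$. So \eqref{mid} and $H\geq 0$ give $\kappa\psi(1-\psi)\le2H$ on $S$. Fix $\eta>0$ and put $h_j=H(u_j)+\eta$. By \eqref{range}, on any fixed ball and for large $j$,
\[
0\le\kappa\,\psi(u_j)(1-\psi(u_j))\le2h_j .
\]
We average the identity $\frac14=(\psi-\frac12)^2+\psi(1-\psi)$ over $B^j$. Using \eqref{poincare} with $V=\{Y<3/2\}$, and then \eqref{strict} and Lemma \ref{harnack}, we find
\[
\frac\kappa4\le Cr_j^{2s}\fint_{B^j}g_j+2\fint_{B^j}h_j\le C\inf_{B^j}h_j+o(1)\le C\,h_j(x_j)+o(1).
\]
The tail term of Lemma \ref{harnack} is $o(1)$ because $r_j<1$, the $h_j$ are uniformly bounded, and they are eventually nonnegative on every fixed ball. Letting $j\to\infty$ and $\eta\to0$ proves the claim.

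\emph{Step 4: the ball shrinks.} We use \eqref{mid} where $Y\le3/2$ and Step 3 where $3/2<Y\le3$. This gives $H\ge\frac12\gamma\kappa Y^2$ on $S$ for a universal $\gamma>0$. By \eqref{twoways},
\[
|z-p|^2\le2\ell'\,e\cdot(p-z)\quad\text{on }S,\qquad\ell'=\frac{\ell}{1+\gamma\kappa}.
\]
In other words $S\subset\overline{B_{\ell'}(p-\ell'e)}$. With $c_0=\min\{1/4,\gamma/2\}$ we have $\ell'<1$, and Lemma \ref{slide}(iii) finishes the proof.
\end{proof}

\begin{proposition}\label{critical}
If $n\le2s_j$ for all $j$, then a flat sequence has $S=\{p\}$, whatever the value of $M$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{slide}(ii), $\mu=\min_S|z|^2<|p|^2$. Fix $0<\delta<2\sigma$ with $\mu+\delta<|p|^2$, and an attained point $z=\lim u_j(x_j)$ with $|z|^2<\mu+\delta$. As in Step 3 above, there are $r_j<1$ with
\[
\fint_{B_{r_j}(x_j)}|u_j|^2=\mu+\delta .
\]
Since $u_j\to p$ in $L^1_\loc$, we must have $r_j\to0$. The maps $\tilde u_j(x)=u_j(x_j+r_jx)$ satisfy
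\[
\int_{B_R}\cB(\tilde u_j)=r_j^{2s_j-n}\int_{B_{Rr_j}(x_j)}\cB(u_j)\to0 .
\]
So a subsequence is flat. Its center satisfies $|\tilde p|^2=\mu+\delta$, and its limit range satisfies $z\in\tilde S\subset S$. By Lemma \ref{slide}(ii), every $y\in\tilde S$ has $2\sigma|y-\tilde p|\le\delta<2\sigma$. Part (iii) then gives $\tilde S=\{\tilde p\}$, which contradicts $|z|<|\tilde p|$.
\end{proof}

\begin{corollary}\label{modulus}
Let $u$ be as in Theorem \ref{main}, with $\Omega=B_1$ and $\|u\|_{L^\infty(\R^n)}\le N$. For each $\omega>0$ there is $r\in(0,1)$ such that $\osc_{B_r}u\le\omega$. The radius depends only on $\omega,N,n,m,s_0,\lambda,\Lambda$ and the constants in (H1)--(H3).
\end{corollary}

\begin{proof}
Otherwise there are solutions $v_j$, with the same constants, whose oscillation on the ball of radius $j^{-j-1}$ exceeds $\omega$. Let $\mu_i$ be the supremum of $|v_j|^2$ on the ball of radius $j^{-i}$. For some $i\in\{1,\dots,j\}$ we have $\mu_i-\mu_{i+1}\le M^2/j$.

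The map $u_j(x)=v_j(j^{-i-1}x)$ is a solution in $B_j$ with $b_j\to0$, and $\osc_{B_1}u_j>\omega$. The function $h_j=\frac12(\mu_i-|u_j|^2)$ satisfies
\[
h_j\ge0\quad\text{and}\quad-Lh_j\ge\sigma\cB(u_j)-b_j\quad\text{in }B_j,\qquad\inf_{B_1}h_j\le M^2/j .
\]
Lemma \ref{harnack} gives $\int_{B_R}\cB(u_j)\to0$ for each $R\ge1$, so a subsequence is flat. By Proposition \ref{key} or \ref{critical} its limit range is a point. By \eqref{range} this contradicts $\osc_{B_1}u_j>\omega$.
\end{proof}

Once the oscillation is small, the contraction argument of \cite{C,CD} gives a universal exponent. We include it in order to account for the tails.

\begin{proof}[Proof of Theorem \ref{main}]
By translation and scaling it suffices to estimate the oscillation at the origin when $\Omega=B_1$. Let $\theta=1/C_1$ and $\rho_k=\frac\theta4(1-\frac\theta2)^k$. Corollary \ref{modulus} provides $r_*<1$ with $\osc_{B_{r_*}}u\le\rho_0$. Put $r_k=r_0T^{-k}$, where $T\ge8$ and $r_0<r_*$ will be chosen below. We claim that there are points $\xi_k$ with
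\[
|u-\xi_k|\le\rho_k\quad\text{in }B_{r_k}.
\]
This is clear for $k=0$. Assume it up to $k$. For a unit vector $e$ let
\[
h=\rho_k+\rho_k^2-e\cdot(u-\xi_k)-|u-\xi_k|^2 .
\]
In $B_{r_k}$ we have $h\ge0$ and, by \eqref{square} and (H1),
\[
-Lh\ge(1-2\rho_k)\cB(u)-2b\ge-2b .
\]
For $i\le k$ we have $|u-\xi_k|\le3\rho_i\le1$ in $B_{r_i}$, so $h_-\le6\rho_i$ there. Likewise $h_-\le6\rho_0$ in $B_{r_*}$, and $h_-\le C(N)$ everywhere. Since $\rho_i\le2^{k-i}\rho_k$, the last two terms in Lemma \ref{harnack}, for $r=r_{k+1}$, add up to at most
\[
C\rho_k\sum_{l\ge1}(2T^{-2s_0})^l+C(N,b)\,(r_0/r_*)^{2s_0}\,T^{-2s_0(k+1)} .
\]
This is at most $\theta\rho_k/4$ for all $k$, if we first take $T$ universally large and then $r_0$ small.

Let $\bar u$ be the average of $u$ over $B_{r_{k+1}}$. Lemma \ref{harnack} gives, almost everywhere in this ball,
\[
\theta\big(\rho_k-e\cdot(\bar u-\xi_k)\big)\le\rho_k+\rho_k^2-e\cdot(u-\xi_k)+\theta\rho_k/4 .
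\]
With $\xi_{k+1}=\xi_k+\theta(\bar u-\xi_k)$, and since $\rho_k\le\theta/4$, this yields $e\cdot(u-\xi_{k+1})\le\rho_{k+1}$. As $e$ is arbitrary, the claim follows. The theorem holds with $\alpha$ defined by $T^{-\alpha}=1-\theta/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
We use the following linear estimate for translation invariant kernels \cite[Section 2.4]{FR}. If $\tau<2s$ and $Lv=g$ in $B_1$, then
\begin{equation}\label{linear}
\|v\|_{C^\gamma(B_{1/2})}\le C\Big(\sup_{\R^n}\frac{|v|}{(1+|x|)^\tau}+\|g\|_{L^\infty(B_1)}\Big)
\end{equation}
for $\gamma=2s$ if $s\ne1/2$, and for any $\gamma<1$ if $s=1/2$.

Fix $\gamma\in(s,\min\{1,2s\})$ and suppose $u\in C^\beta_\loc$ with $0<\beta<s$. Translate a point of a compact subset of $\Omega$ to the origin and let $\xi=u(0)$, so that $|u-\xi|\le A|x|^\beta$ in $\R^n$. Take $r$ so small that $B_{2r}\subset\Omega$ and $Ar^\beta\le1/2$. Let $Lv=0$ in $B_r$, with $v=u$ outside. For a unit vector $e$ consider
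\[
Z=e\cdot(u-v)+|u-\xi|^2-A^2(r^2+|x|^2)^\beta .
\]
Then $Z\le0$ outside $B_r$. In $B_r$ we have $-LZ\le2b+Cr^{2\beta-2s}$, by \eqref{square}, (H1), the evenness of the kernel and $2\beta<2s$. The maximum estimate for the Dirichlet problem gives $Z\le Cr^{2\beta}$, and so $|u-v|\le Cr^{2\beta}$.

In particular $|v-\xi|\le C(r+|x|)^\beta$. Rescaling \eqref{linear}, we obtain
\[
\osc_{B_\rho}u\le C\big(\rho^\gamma r^{\beta-\gamma}+r^{2\beta}\big)\qquad\text{for }\rho\le r/2 .
\]
The choice $\rho^\gamma=r^{\gamma+\beta}$ shows that $u\in C^{\beta'}_\loc$ with $\beta'=2\beta\gamma/(\beta+\gamma)$. This is the harmonic mean of $\beta$ and $\gamma>s$, so the supremum of the H\"older exponents of $u$ exceeds $s$. Then $\cB(u)$ is locally bounded, hence so is $f$, and \eqref{linear} applies to $u$ itself.
\end{proof}

\section{Non regular examples when $aM+a^*\ge2$}\label{sec:ex}

In this section $s\in(0,1)$ and $\nu=n-2s>0$, and constants may depend on $n$, $s$ and $\eps$. Let $K_0=|x-y|^{-n-2s}$, with associated $L_0$ and $\cB_0$. If $J$ is symmetric and $0\le J\le CK_0$, then $K_0+J$ belongs to some class $\cK_s(\lambda,\Lambda)$. Put
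\[
\Phi(t)=t-\frac{t^2}2,\qquad\cN_J[w](x)=\text{P.V.}\int\Phi(w(x)-w(y))J(x,y)\,dy=-L_Jw-\cB_J(w).
\]
The equation $\cN_K[w]=0$ is linear in $K$, so we will choose $w$ first and solve for the kernel. The number $2$ enters because $\Phi(t)$ and $\Phi(-t)$ are both negative exactly when $|t|>2$.

Let $\jap x=(1+|x|^2)^{1/2}$ and $U=\jap x^{-\nu}$. It is classical that $-L_0U=c\jap x^{-n-2s}$ with $c>0$; see \cite{L}. Also, with $\delta=\min\{s,\nu\}$,
\begin{equation}\label{decay}
|V|+\jap x|\nabla V|\le C\jap x^{-\nu}\quad\Longrightarrow\quad\cB_0(V)\le C\jap x^{-n-\delta}.
\end{equation}
Indeed, the region $|y-x|<\jap x/2$ contributes at most $C\jap x^{-2\nu-2s}=C\jap x^{-n-\nu}$. In its complement we use $|x-y|\ge c(\jap x+\jap y)$ and $V^2\le C\jap{\,\cdot\,}^{-\nu-\delta}$, where $\nu+\delta<n$.

We begin with a smooth nonconstant entire solution.

\begin{lemma}\label{entire}
Let $D=2+\eps$ and $W=DU$. There is a symmetric kernel $J$ such that $\cN_{K_0+J}[W]=0$ in $\R^n$ and
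\begin{equation}\label{Jbound}
0\le J(x,y)\le C\jap x^{-n-2s}\,\one_{\{C^{-1}\jap x\le\jap y\le C\jap x\}}.
\end{equation}
In particular $J\le CK_0$.
\end{lemma}

\begin{proof}
Choose $q\in(0,1)$ with $Dq^2>2$ and $D(1-q^3)\le1$. For $k\ge0$ let
\[
A_k=\{q^{k+1}<U\le q^k\},\qquad\rho_k=q^{-k/\nu}.
\]
Then $\jap x\asymp\rho_k$ on $A_k$ and $|A_k|\asymp\rho_k^n$. For $x\in A_k$ and $y\in A_{k+2}$, the difference $t=W(x)-W(y)$ satisfies
\begin{equation}\label{shell}
cq^k\le t\le q^k,\qquad \frac t2\le\Phi(t)\le-\Phi(-t)\le(1+2q^k)\Phi(t).
\end{equation}
By \eqref{decay}, $g_0=\cN_{K_0}[W]$ satisfies $|g_0|\le C\jap x^{-n-\delta}$. In particular $g_0\in L^1$.

We first use jumps of size greater than $2$ to make the error very negative near the maximum of $W$. Fix $l$ with $Dq^2-Dq^l>2$. For a large constant $\mu$, let $J_0=\mu$ on $(A_0\cup A_1)\times A_l$ and on its transpose, and $J_0=0$ elsewhere. Then $g_1=\cN_{J_0}[W]$ is bounded, compactly supported and nonpositive, and $g_1\le-c\mu$ on $A_0\cup A_1$.

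We now pass the error from each shell $A_k$ to $A_{k+2}$, and so out to infinity. By induction on $k$, define for $x\in A_k$
\begin{gather*}
Q(x)=-\int_{A_{k-2}}\Phi(W(x)-W(y))\,\tau(y)\,dy\qquad(Q=0\text{ if }k=0,1),\\
d(x)=Q(x)-g_0(x)-g_1(x),\qquad
\tau(x)=d(x)\Big/\int_{A_{k+2}}\Phi(W(x)-W(y))\,dy .
\end{gather*}
Let $J_1(x,y)=J_1(y,x)=\tau(x)$ for $x\in A_k$ and $y\in A_{k+2}$, and $J_1=0$ elsewhere. By construction $\cN_{J_1}[W]=d-Q=-g_0-g_1$. So $J=J_0+J_1$ solves the equation, and it remains to check that $0\le\tau\le C\rho_k^{-n-2s}$ on $A_k$.

Let $I_k=\int_{A_k}d$. If $d\ge0$ on $A_k$, then \eqref{shell} and Fubini's theorem give
\begin{equation}\label{flux}
I_k\le\int_{A_{k+2}}Q\le(1+2q^k)I_k,\qquad Q\asymp I_k\,\rho_k^{-n}\ \text{ on }A_{k+2},
\end{equation}
with constants independent of $k$ and $\mu$. For the second statement, note that $Q\asymp q^k\int_{A_k}\tau$ on $A_{k+2}$, while $I_k\asymp q^k|A_{k+2}|\int_{A_k}\tau$.

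For large $\mu$ we have $d\ge0$ on $A_0\cup A_1$ and $I_0,I_1\ge c'\mu$. Suppose that $d\ge0$ on $A_0,\dots,A_{k+1}$. Since $g_1\le0$, \eqref{flux} gives $I_{i+2}\ge I_i-\int_{A_{i+2}}|g_0|$ for $i\le k$. Therefore
\[
I_k\ge c'\mu-\|g_0\|_{L^1}\ge c'\mu/2 .
\]
On $A_{k+2}$ we then have $Q\ge c\mu\rho_k^{-n}\ge|g_0|$, provided $\mu$ is large independently of $k$. Hence $d\ge0$ there, and by induction everywhere.

Fix such a $\mu$. By \eqref{flux},
\[
I_{k+2}\le(1+2q^k)I_k+\int_{A_{k+2}}|g_0+g_1| ,
\]
so the sequence $I_k$ is bounded. It follows that on $A_k$ we have $d\le C\rho_k^{-n}$ and $\tau\le Cq^{-k}\rho_k^{-2n}=C\rho_k^{-n-2s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We may assume $\eps\le1/4$. It suffices to prove the theorem with $3\eps$ in place of $\eps$. Let $W$ and $J$ be as in Lemma \ref{entire}.

\emph{Step 1: truncation.} Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $R\ge4$ put $W_R=\chi(\cdot/R)W$ and $J_R=J\one_{B_{R/2}\times B_{R/2}}$. We claim that
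\begin{equation}\label{trunc}
\big|\cN_{K_0+J_R}[W_R]\big|\le CR^{-n}\quad\text{in }\R^n .
\end{equation}
We compare each term with the corresponding term of $\cN_{K_0+J}[W]=0$.

First, $\cN_{J_R}[W_R]=\cN_{J_R}[W]$. By \eqref{Jbound}, this differs from $\cN_J[W]$ only where $\jap x\ge cR$, and there by at most $C\jap x^{-\nu-2s}\le CR^{-n}$.

Second, $|D^i(W-W_R)|\le CR^{-\nu-i}$ for $i=0,1,2$, so $|L_0(W-W_R)|\le CR^{-n}$.

Third, for $|x|\ge R/4$ both $\cB_0(W)$ and $\cB_0(W_R)$ are at most $CR^{-n}$, by \eqref{decay}. For $|x|<R/4$ their integrands differ only when $|y|\ge R/2$, and by at most $CR^{-\nu}K_0(x,y)$. This again contributes $CR^{-n}$, and \eqref{trunc} follows.

\emph{Step 2: gluing.} For $j\ge1$ let $B^j$ be the ball with center $x_j=4^{-j}e_1$ and radius $d_j=4^{-j}/8$. The concentric doubles $2B^j$ are disjoint and lie in $B_{1/2}$. Choose $R_j\ge4$ with $d_j^{-2s}R_j^{-\nu}\le2^{-j}$, and let $r_j=d_j/R_j$. Define
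\[
w_j(x)=W_{R_j}\Big(\frac{x-x_j}{r_j}\Big),\qquad
J^j(x,y)=r_j^{-n-2s}J_{R_j}\Big(\frac{x-x_j}{r_j},\frac{y-x_j}{r_j}\Big),
\]
and put $w=\sum_jw_j$ and $K_1=K_0+\sum_jJ^j$.

The supports are disjoint, so $0\le w\le D$ and $K_0\le K_1\le CK_0$. The function $w$ is smooth away from the origin, and $\osc_{B_r}w=D$ for every $r$. By \eqref{decay} and scaling, $[w_j]_{H^s}\le Cr_j^{\nu/2}$, so $w\in H^s(\R^n)$.

By \eqref{trunc},
\[
\big|\cN_{K_0+J^j}[w_j]\big|\le Cr_j^{-2s}R_j^{-n}\le C2^{-j}.
\]
Moreover $\|w_i\|_{L^1}\le Cd_i^nR_i^{-\nu}$, so $\int w_i(y)K_0(x,y)\,dy\le C2^{-i}$ for $x\notin2B^i$. Given $x\ne0$, choose $j$ so that $x\notin2B^i$ for all $i\ne j$. Since $\Phi$ is Lipschitz on $[-D,D]$,
\[
\big|\cN_{K_1}[w](x)-\cN_{K_0+J^j}[w_j](x)\big|\le C\sum_{i\ne j}\int w_i(y)K_0(x,y)\,dy\le C .
\]
Thus $g=\cN_{K_1}[w]$ is bounded.

Away from the origin, $w$ is smooth and $K_1-K_0$ is locally bounded. So $-L_{K_1}w=\cB_{K_1}(w)+g$ holds weakly in $\R^n\setminus\{0\}$. It holds across the origin as well, because the right side is locally integrable and $[\chi(\cdot/r)]_{H^s}=Cr^{\nu/2}\to0$ as $r\to0$.

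\emph{Step 3: removal of $g$.} Take disjoint unit balls $E_1,E_2,E_3$ outside $B_2$, and redefine $w$ on them to be $t_1=-\eps$, $t_2=1$ and $t_3=2+2\eps$ respectively. In $B_1$ this changes $g$ by a bounded function, and we keep the name $g$. For $x\in B_1$ let
\[
i(x)=\begin{cases}1&\text{if }g(x)<0\text{ and }w(x)\le3/2,\\2&\text{if }g(x)<0\text{ and }w(x)>3/2,\\3&\text{if }g(x)\ge0.\end{cases}
\]
Then $\Phi(w(x)-t_{i(x)})$ is at least $\eps/2$ in the first two cases, and at most $-\eps$ in the third. Set
\[
J'(x,y)=J'(y,x)=\frac{-g(x)}{|B_1|\,\Phi(w(x)-t_{i(x)})}\qquad\text{for }x\in B_1,\ y\in E_{i(x)},
\]
and $J'=0$ elsewhere. This kernel is nonnegative, bounded and compactly supported, so $J'\le CK_0$. Also $\cN_{J'}[w]=-g$ in $B_1$. Hence $w+\eps$ solves the equation in $B_1$ for $K=K_1+J'$, and it takes values in $[0,2+3\eps]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
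Since $a^*\le aM$, condition (ii) forces $a^*<1$. So (ii) implies (i) by Theorem \ref{main}. Now suppose that (ii) fails. By translation and scaling we may place the singularity at any point of $\Omega$; we describe the examples in $B_1$.

If $a^*<1$, then $aM+a^*>2$. Take $w$ from Theorem \ref{counter} with $\eps=aM+a^*-2$, and put $u=M-w/a$, the other components being zero. Then $-a^*\le au\le aM$, so $|u|\le M$. Moreover $f=-L_Ku=-a\cB_K(u)$. Hence $|f|=a\cB_K(u)$ and $uf\le a^*\cB_K(u)$.

If $a^*\ge1$, then $aM\ge1$, and we use the known example $v=x'/|x'|$; see \cite{CD} for $n=1$ and \cite[Remark 1.6]{MPS} for $n=2$. Here $x'$ consists of the first $k=\min\{n,2\}$ coordinates, so that $k>2s$. By symmetry, $L_0v$ is parallel to $v$ where $x'\ne0$. Since $|v|=1$, this gives
\[
-L_0v=v\,\cB_0(v),\qquad\cB_0(v)=c|x'|^{-2s}\in L^1_\loc .
\]
The set $\{x'=0\}$ has codimension $k>2s$, so a cut-off argument as in Step 2 removes it. Thus $u=v/a$ is a discontinuous weak solution with $|f|=a\cB_0(u)$, $u\cdot f=\cB_0(u)$ and $|u|\le M$.
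\end{proof}

\begin{remark}
For $n>2s$, some bound on $M$ is needed even for the fractional Laplacian. Indeed $\cB_0(U)\ge c\jap x^{-n-2s}$, so $W=DU$ satisfies $0\le-L_0W\le\cB_0(W)$ when $D$ is large. The estimates in Steps 1 and 2 hold separately for the linear and the quadratic parts of $\cN$. With $J=0$ they produce a discontinuous $w$ with
\[
0\le w\le D,\qquad-C\le-L_0w\le\cB_0(w)+C .
\]
Then $u=D-w$ satisfies (H1)--(H3) with $a=1$, $a^*=0$ and $M=D$. Consequently, for the fractional Laplacian and $0\le a^*<1$, the critical value of $aM+a^*$ is finite and strictly greater than $2$. Its exact value remains open.
\end{remark}

\end{document}
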